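# The Blow-up of Finite Metric Spaces is Doubly Exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large must an extension of an $n$-point metric space $M$ be if every partial isometry of $M$ is to be the restriction of an automorphism? Bubeck, Buchbinder, Coester and Sellke met this question in the study of online algorithms. They called the worst-case size the *blow-up* and left open whether it is finite.

We show that the blow-up is finite and doubly exponential: it lies between $2^{2^{\Omega(n)}}$ and $2^{2^{O(n^8)}}$. The main step is an extension of size $2^{2^{O(n^2\log^3(2\Delta))}}$ for spaces of aspect ratio $\Delta$. The known combinatorial construction gives a tower of exponentials of height about $\Delta$.

## 1 Introduction

A *partial isometry* of a metric space $M$ is a distance-preserving bijection between two of its subsets. A metric space $\hat M\supseteq M$ is a *weakly ultrahomogeneous extension* of $M$ if every partial isometry of $M$ is the restriction of an automorphism of $\hat M$. In model theory, $\hat M$ is called an EPPA-witness. Solecki [Sol05] and Vershik [Ver08] proved that a finite $M$ always has a finite such extension. Their theorem is a basic tool in the study of the isometry group of the Urysohn space.

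Bubeck, Buchbinder, Coester and Sellke [BBCS20] found an algorithmic use for the size of $\hat M$. A metrical service system whose states are moved by partial isometries of $M$ reduces to an ordinary one on $\hat M$, and in this way they obtained a new $k$-taxi algorithm. They determined the optimal size in several special cases, such as $2^{n-1}$ for ultrametrics, and left the general case open.

Define the *blow-up* $B(n)$ as the supremum, over $n$-point metric spaces, of the least size of a weakly ultrahomogeneous extension.

**Open problem 1** ([BBCS20], Open problem 2 and Section 5, for general metrics). Is $B(n)$ finite? If so, how fast does it grow?

### 1.1 Our results and techniques

Our main result answers both questions, the second up to a polynomial in the top exponent.

**Theorem 1.** *For all $n\ge2$,*
$$2^{\,2^{\lfloor (n-1)/3\rfloor}-1}\;\le\;B(n)\;\le\;2^{2^{O(n^8)}}.$$

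The upper bound holds for arbitrary real distances and involves no distortion. The lower bound limits the reduction of [BBCS20]: on general metrics, its randomized guarantee $O(\log^2|\hat M|)$ can be exponential in $n$ for every choice of $\hat M$.

The *aspect ratio* of $M$ is the ratio of its largest to its smallest non-zero distance. A polyhedral argument reduces the upper bound to aspect ratio at most $2^{n^2}$. Even a construction doubly exponential in the aspect ratio would then give only a triply exponential bound. We therefore need the following much stronger statement.

**Theorem 2.** *Every $n$-point metric space of aspect ratio $\Delta$ has a weakly ultrahomogeneous extension of size $2^{2^{O(n^2\log^3(2\Delta))}}$.*

**Earlier bounds.** For graphs, the analogous question goes back to Hrushovski [Hru92]. There the answer is singly exponential: it lies between $\Omega(2^n/\sqrt n)$ [BCHK23] and $n2^{n-1}$ [EHKN20]. For metrics one must also exclude every cycle in which one edge is longer than all the others together. Such cycles can have about $\Delta$ edges. Hubička, Konečný and Nešetřil [HKN19], building on Hodkinson and Otto [HO03], remove them one length at a time and pay one exponential for each length. We know of no earlier explicit bound in terms of $n$ alone.

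**Low-degree covers.** We build the extension from a finite quotient of a free group, which is a standard approach [HL00, Ros11]. We also use an idea from the constructive proof of the Ribes–Zalesskii theorem by Auinger and Steinberg [AS05]: a cycle that survives in a homology cover must have a chord in the base.

We add two things. First, we find chords that split a cycle in a balanced way, so that $O(\log\Delta)$ covers suffice. Second, we replace each homology cover, which costs an exponential, by a small family of covers. Each of these adds only $(n+1)^2$ coordinates over a finite field, on which the generators act by low-degree polynomials. (The description of iterated wreath products by triangular polynomial maps is due to Kaloujnine [Kal48].) Polynomials of low degree in few variables are scarce, so the resulting group is small.

**A binary counter.** Like Hrushovski's lower bound, ours uses automorphisms to show that certain subsets of the extension have equal size. We arrange $3m+1$ points so that intersections of balls behave like an $m$-bit counter. Each increment at least halves the intersection, and the last intersection is non-empty.

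We do not determine the polynomial in Theorem 1.

**Open problem 2.** Is $\log\log B(n)=O(n)$?

### 1.2 Organization

Section 2 explains how a finite group gives a candidate extension and proves a lemma about functions on its Cayley graph. In Section 3 we construct the group and prove Theorem 2. In Section 4 we prove both bounds of Theorem 1.

## 2 Preliminaries

Let $(M,d)$ have $n\ge2$ points, and let $\mathcal P$ be its set of partial isometries, so $|\mathcal P|\le(n+1)^n$. Extend each $p\in\mathcal P$ arbitrarily to a permutation $\bar p$ of $M$. This defines a homomorphism $g\mapsto\bar g$ from the free group $F$ on $\mathcal P$ to $\mathrm{Sym}(M)$. In this section, $G$ is any finite quotient of $F$ through which that homomorphism factors.

### 2.1 Extensions from finite groups

Let $X$ be the quotient of $G\times M$ by the equivalence relation generated by
$$(gp,a)\sim(g,p(a))\qquad (g\in G,\ p\in\mathcal P,\ a\in\operatorname{dom}p).$$
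Write $[g,a]$ for the class of $(g,a)$. For all $g$ and all $a\ne b$, join $[g,a]$ and $[g,b]$ by an *edge* of length $d(a,b)$. Let $\hat d$ be the shortest-path distance, truncated at the diameter of $M$.

Then $\hat d$ is a metric, and $G$ acts on $(X,\hat d)$ by automorphisms via $h[g,a]=[hg,a]$. Moreover, $p[1,a]=[1,p(a)]$ for $a\in\operatorname{dom}p$. Thus $a\mapsto[1,a]$ makes $X$ a weakly ultrahomogeneous extension of size at most $n|G|$, provided that

$$\text{every path from $[1,a]$ to $[1,b]$ has length at least $d(a,b)$.}\tag{1}$$

The *label* of $x=[g,a]$ is $c(x):=\bar g(a)\in M$. It does not depend on the representative. The *fiber* of $x$ is the non-empty set
$$T_x:=\{g\in G: x=[g,a]\text{ for some }a\}.$$
If $x$ and $y$ are joined by an edge, then their fibers meet.

An *arc* is a pair $(g,p)\in G\times\mathcal P$, with tail $g$ and head $gp$. It *keeps* the label $c$ if $\bar g^{-1}(c)$ lies in the image of $p$. By the definition of $\sim$, the fiber $T_x$ is connected by arcs that keep $c(x)$ and have both ends in $T_x$, if directions are ignored.

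### 2.2 Primitives

Let $K$ be a field of characteristic $2$. All functions on $G$ and on arcs will take values in $K$. Let $\varepsilon_c$ be the arc function that is $0$ on arcs that keep $c$ and $1$ on all others.

We regard a function $f$ on $G$ as an arc function by evaluating it at the tail. We write $f^+$ for its value at the head and put $\partial f:=f^+-f$. If $\partial f=\theta$, we call $f$ a *primitive* of $\theta$. Since $\mathcal P$ generates $G$, two primitives of the same arc function differ by a constant.

**Lemma 3.** *Let $\alpha_1,\alpha_2,\alpha_3$ be functions on $G$ with sum $1$, where $\alpha_i$ vanishes on a non-empty set $Z_i$. Then for some $i\neq j$, the arc function $\partial\alpha_i\,\partial\alpha_j$ has no primitive that is constant on $Z_i\cup Z_j$.*

*Proof.* Otherwise we can choose primitives $\Theta_{ij}=\Theta_{ji}$ that vanish on $Z_i\cup Z_j$. For $\{i,j,l\}=\{1,2,3\}$, characteristic $2$ gives
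$$\partial(\alpha_i^2)=(\partial\alpha_i)^2=\partial\alpha_i\,(\partial\alpha_j+\partial\alpha_l)=\partial(\Theta_{ij}+\Theta_{il}).$$
Both $\alpha_i^2$ and $\Theta_{ij}+\Theta_{il}$ vanish on $Z_i$, so they are equal. Summing over $i$, we get
$$1=\alpha_1^2+\alpha_2^2+\alpha_3^2=2(\Theta_{12}+\Theta_{13}+\Theta_{23})=0,$$
a contradiction. ∎

## 3 Extensions for Bounded Aspect Ratio

In this section we prove Theorem 2. We first define a tree of finite $F$-sets, called stages, and let $G$ be the group induced on them. Given a short path in $X$, we then select a suitable branch of this tree. Finally, we use that branch to cut the path into triangles that occur in $M$, which yields (1).

Fix the parameters
$$k:=\lceil\Delta\rceil+2,\qquad J:=1+\lceil\log_{7/6}k\rceil,\qquad D:=4(k^2+1),$$
$$s:=2n+4,\qquad N:=n!\,|\mathcal P|\,(D+1)^{6(n+1)^2}.$$
Let $K=\mathbb F_q$, where $q$ is the least power of $2$ exceeding $k^2(N+2s)$. Then $q=k^{O(n^2)}$. Fix an injection $\iota$ from the set of distances of $M$, including $0$, into $K$.

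### 3.1 The group

A *stage* is a set $\Omega=\mathrm{Sym}(M)\times K^r$ with a right action of $F$, under which $p$ sends the first component $\sigma$ to $\sigma\bar p$. Arcs $(\omega,p)$, keeping a label, $\varepsilon_c$ and $\partial$ are defined as in Section 2, with $\sigma$ in place of $\bar g$. A stage comes with the following data:

- At most $(n+1)^2$ of its coordinates are designated as *new*.
- Each label $c$ has a list $f_{c,1},f_{c,2},\dots$ of at most $s$ *tags*. These are functions on $\Omega$ with $\partial f_{c,i}=0$ on every arc that keeps $c$.

The new coordinates and the tags are the *basic functions* of the stage. There are at most $3(n+1)^2$ of them.

A function has *degree at most $t$* if it is a polynomial of total degree at most $t$ in the basic functions, with coefficients that may depend arbitrarily on $\sigma$. For arc functions we use the same definition, with variables $f,f^+$ for basic $f$ and with coefficients depending on $(\sigma,p)$. The arc functions of degree at most $D$ are spanned by a list $P_1,\dots,P_N$. We fix such a list for each stage.

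To *adjoin a coordinate $v$ with $\partial v=\theta$* means to pass to $\Omega\times K$ with the action
$$(\omega,v)p:=(\omega p,\;v+\theta(\omega,p)).$$
Each $p$ acts bijectively, so this defines an action of $F$ for every arc function $\theta$.

**The root.** For $c,c'\in M$, let $R_{cc'}(\sigma):=\iota\big(d(\sigma^{-1}c,\sigma^{-1}c')\big)$. Since each $p$ preserves distances, $\partial R_{cc'}=0$ on arcs that keep both $c$ and $c'$. The stage $\Omega_0$ of height $0$ arises from $\mathrm{Sym}(M)$ by adjoining new coordinates $u_{cc'}$ with
$$\partial u_{cc'}=\varepsilon_c\,\partial R_{cc'}.$$
We declare $u_{cc'}$ to be a tag of $c$, and $R_{cc'}-u_{cc'}$ to be a tag of $c'$. The latter is allowed because $(1-\varepsilon_c)\partial R_{cc'}$ vanishes on arcs that keep $c'$. This splitting of a distance between its two endpoints is a version of the valuation construction of [EHKN20].

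**The children.** A stage $\Omega$ of height $j<J$ has one child $\Omega^\tau$ of height $j+1$ for each $\tau=(\lambda,\mu,\nu)\in K^3$. Put
$$P:=\sum_{l=1}^N\lambda^lP_l,\qquad h_c:=\sum_{i\ge1}\mu^if_{c,i},\qquad h'_c:=\sum_{i\ge1}\nu^if_{c,i},$$
$$L_c:=\varepsilon_c+h_c,\qquad L'_c:=\varepsilon_c+h'_c,\qquad L_*:=L'_*:=1,$$
where $*$ is an extra symbol. The child arises from $\Omega$ by adjoining new coordinates $v_{ab}$, for $a,b\in M\cup\{*\}$, with
$$\partial v_{ab}=L_aL'_bP.$$
The $s$ tags of $c$ in the child are
$$h_c,\qquad h'_c,\qquad v_{cb}-h_cv_{*b},\qquad v_{ac}-h'_cv_{a*}\qquad(a,b\in M\cup\{*\}).$$
These are valid tags. On an arc that keeps $c$ we have $\varepsilon_c=\partial h_c=\partial h_c'=0$, and therefore $\partial(v_{cb}-h_cv_{*b})=(L_c-h_c)L'_bP=0$. The last family is symmetric.

Let $G$ be the quotient of $F$ by the kernel of its action on the disjoint union of all stages.

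**Lemma 4.** $|G|\le2^{2^{O(n^2\log^3k)}}$.

*Proof.* Let $W:=2(D+2)$, and give weight $W^j$ to the coordinates adjoined at height $j$. Say that a function has weight at most $w$ if, for each $\sigma$, it is a polynomial of weighted degree at most $w$ in the coordinates.

We claim that at height $j$ the basic functions have weight at most $2W^j$, and that composing with the action of any $p\in\mathcal P$ does not increase weight. This is clear at the root. Suppose it holds at height $j$. Then for fixed $p$, the increment $L_aL'_bP$ has weight at most $(D+2)\cdot2W^j=W^{j+1}$, which is the weight of $v_{ab}$. The tags of the child have weight at most $W^{j+1}+2W^j\le2W^{j+1}$. This proves the claim.

A stage of height $J$ has $r\le(J+1)(n+1)^2$ coordinates. It is finite, so every element of $F$ acts on it as some positive word in $\mathcal P$ does. The action of that element is therefore determined by a permutation of $M$ and by $r$ functions of weight at most $W^J$. This leaves at most $n!\,q^{\,r\,n!\,(W^J+1)^r}$ possibilities.

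There are $q^{3J}$ stages of height $J$, and every other stage is a quotient of one of them. Hence
$$\log\log|G|=O\big(J\log q+n\log n+rJ\log W\big)=O(n^2\log^3k).\qquad∎$$

From now on, $X$ is the space of Section 2.1 for this group $G$. We read a function $f$ on a stage as the function $g\mapsto f\big((\mathrm{id},0)g\big)$ on $G$, and likewise for arc functions. This is consistent with the projection from a child to its parent. All identities below are between functions on $G$ or on its arcs.

### 3.2 Separating points

Fix a stage $\Omega$ and a point $x\in X$. Every tag $f$ of $c(x)$ is constant on $T_x$, and we denote this constant by $f(x)$. Define
$$I_x^t:=\operatorname{span}\big\{(f-f(x))\,Q:\ f\text{ a tag of }c(x),\ \deg Q\le t\big\}.$$
The members of $I_x^t$ vanish on $T_x$ and have degree at most $t+1$.

We say that $x$ and $y$ are *separated* in $\Omega$ if $1\in I_x^1+I_y^1$, and *linked* otherwise. Points whose fibers meet are linked in every stage.

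A *factor* for $x$ is one of the arc functions $\varepsilon_{c(x)}$ or $f-f(x)$, where $f$ is a tag of $c(x)$. Let $E_{xy}$ be the span of all products $\ell\,\ell'Q$, where $\ell$ is a factor for $x$, $\ell'$ is a factor for $y$, and $Q$ is an arc function of degree at most $D$. We allow $x=y$.

The next lemma shows that a single child, despite its few coordinates, tests all of $E_{xy}$ for many pairs at once.

**Lemma 5.** *Let $\Omega$ have height less than $J$, and let $Y\subseteq X$ with $|Y|\le k$.*

1. *For $x,y\in Y$, every $\theta\in E_{xy}$ has a primitive. This primitive is constant on $T_x$ and constant on $T_y$.*
2. *There is a child of $\Omega$ such that, whenever $x,y\in Y$ are linked in this child, the two constants agree for every $\theta\in E_{xy}$.*

We call such a child *good* for $Y$.

*Proof.* Fix $x,y\in Y$ with labels $c,c'$. For $\tau=(\lambda,\mu,\nu)$, work in the child $\Omega^\tau$ and put $\kappa:=h_c(x)$, $\kappa':=h'_{c'}(y)$ and
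$$\psi_\tau:=v_{cc'}-\kappa v_{*c'}-\kappa'v_{c*}+\kappa\kappa'v_{**}.$$
List the factors for $x$ in $\Omega$ as $\ell_0=\varepsilon_c$ and $\ell_i=f_{c,i}-f_{c,i}(x)$, and those for $y$ likewise as $\ell'_{i}$. Then
$$\partial\psi_\tau=(L_c-\kappa)(L'_{c'}-\kappa')P=\sum_{i,i',l}\mu^i\nu^{i'}\lambda^l\;\ell_i\,\ell'_{i'}P_l.\tag{2}$$

All exponents in (2) are less than $q$. By interpolation, each $\ell_i\ell'_{i'}P_l$ is a linear combination of the functions $\partial\psi_\tau$. These products span $E_{xy}$, so every $\theta\in E_{xy}$ has a primitive. Since $\theta$ vanishes on the arcs within $T_x$ that keep $c$, the primitive is constant on $T_x$. The same holds for $T_y$. This proves part 1.

Let $\gamma(\theta)$ be the value of the primitive on $T_y$ minus its value on $T_x$. This is a linear functional on $E_{xy}$. We claim that $x$ and $y$ are separated in $\Omega^\tau$ whenever $\gamma(\partial\psi_\tau)\ne0$. To see this, write $\psi_\tau$ in two ways:
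$$\begin{aligned}
\psi_\tau&=(v_{cc'}-h_cv_{*c'})-\kappa'(v_{c*}-h_cv_{**})+(h_c-\kappa)(v_{*c'}-\kappa'v_{**})\\
&=(v_{cc'}-h'_{c'}v_{c*})-\kappa(v_{*c'}-h'_{c'}v_{**})+(h'_{c'}-\kappa')(v_{c*}-\kappa v_{**}).
\end{aligned}$$
Let $\psi_\tau(x)$ and $\psi_\tau(y)$ be its values on the two fibers. In the child, the first line shows that $\psi_\tau-\psi_\tau(x)\in I_x^1$, and the second that $\psi_\tau-\psi_\tau(y)\in I_y^1$. The difference of these two functions is the constant $\gamma(\partial\psi_\tau)$, which proves the claim.

By (2), $\gamma(\partial\psi_\tau)$ is a polynomial in $\tau$ of total degree at most $N+2s$. It is a non-zero polynomial unless $\gamma$ vanishes on $E_{xy}$. Multiply these polynomials over all pairs $(x,y)\in Y^2$ with $\gamma\ne0$. The product has degree at most $k^2(N+2s)<q$, so it is non-zero at some $\tau\in K^3$. The child $\Omega^\tau$ separates every pair with $\gamma\neq0$, which proves part 2. ∎

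### 3.3 Chords and triangles

Fix $Y\subseteq X$ with $|Y|\le k$. Choose stages $\Omega_0,\Omega_1,\dots,\Omega_J$ so that each $\Omega_{j+1}$ is a good child of $\Omega_j$ for $Y$. Let $\Gamma_j$ be the graph on $Y$ whose edges are the pairs linked in $\Omega_j$.

**Lemma 6.** *Let $j<J$. Let $A_1,A_2,A_3\subseteq Y$ be non-empty sets such that the union of any two induces a connected subgraph of $\Gamma_{j+1}$. Then in $\Omega_j$ there is no identity*
$$\alpha_1+\alpha_2+\alpha_3=1\qquad\text{with}\qquad\alpha_i\in\bigcap_{x\in A_i}I_x^{k^2}.$$

*Proof.* Suppose there is one. For a tag $f$ of $c(x)$ we have $\partial f=\varepsilon_{c(x)}\partial f$, and hence
$$\partial\big((f-f(x))Q\big)=(f-f(x))\,\partial Q+\varepsilon_{c(x)}\,\partial f\,Q^+.$$
So for each $x\in A_i$, the function $\partial\alpha_i$ is a sum of factors for $x$, each multiplied by an arc function of degree at most $k^2+1$. Also, $\partial\alpha_i$ itself has degree at most $k^2+1$.

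For $i\ne i'$, consider
$$\theta:=\partial(\alpha_i^2)\,\partial(\alpha_{i'}^2)=\partial\alpha_i\cdot\partial\alpha_i\cdot\partial\alpha_{i'}\cdot\partial\alpha_{i'}.$$
Given any $x,y\in A_i\cup A_{i'}$, we can expand one of these four terms into factors for $x$ and a different one into factors for $y$. Since $D=4(k^2+1)$, this shows that $\theta\in E_{xy}$.

Put $Z_i:=\bigcup_{x\in A_i}T_x$. By Lemma 5 and the connectivity of $A_i\cup A_{i'}$, the function $\theta$ has a primitive that is constant on $Z_i\cup Z_{i'}$. The functions $\alpha_i^2$ sum to $1$ and vanish on the respective sets $Z_i$. This contradicts Lemma 3. ∎

Taking $A_1=\{x\}$, $A_2=A_3=\{y\}$ and $\alpha_3=0$ shows that a pair linked in $\Omega_{j+1}$ is also linked in $\Omega_j$. Thus
$$\Gamma_J\subseteq\dots\subseteq\Gamma_1\subseteq\Gamma_0.\tag{3}$$

**Lemma 7.** *Let $j<J$. Every cycle of $\Gamma_{j+1}$ with $t\ge4$ vertices has a chord in $\Gamma_j$ that splits it into two cycles with at most $6t/7$ vertices each.*

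*Proof.* Divide the vertices of the cycle into four consecutive segments $U_1,\dots,U_4$, each of size at least $\lfloor t/4\rfloor\ge t/7$. An edge of $\Gamma_j$ between $U_1$ and $U_3$, or between $U_2$ and $U_4$, is a chord as required, because each of the two resulting cycles misses an entire segment. Suppose there is no such edge.

We work in $\Omega_j$. For $x\in U_1$ and $y\in U_3$, choose $\varphi_{xy}\in I_x^1$ with $1-\varphi_{xy}\in I_y^1$. This function has degree at most $2$. Set
$$\varphi:=\prod_{x\in U_1}\Big(1-\prod_{y\in U_3}(1-\varphi_{xy})\Big),\qquad e:=2|U_1||U_3|.$$
Then $\varphi$ has degree at most $e$. We use the telescoping identity
$$1-\prod_iz_i=\sum_i(1-z_i)\prod_{i'<i}z_{i'}.$$
Applied to an inner product, it gives $\varphi\in I_x^e$ for every $x\in U_1$. Applied to the outer product, it gives $1-\varphi\in I_y^e$ for every $y\in U_3$.

Define $\varphi'$ and $e'$ in the same way from $U_2$ and $U_4$. Since $e+e'\le k^2$, the identity
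$$\varphi+(1-\varphi)\varphi'+(1-\varphi)(1-\varphi')=1$$
contradicts Lemma 6 for the sets $U_1$, $U_2$ and $U_3\cup U_4$. ∎

A chord need not be an edge of $X$, so we still have to give it a length. For $x,y\in X$ with labels $c,c'$, use the tags of the root to define
$$\delta(x,y):=u_{cc'}(x)+(R_{cc'}-u_{cc'})(y)\in K.$$
If $x=[g,a]$ and $y=[g,b]$, then evaluating both tags at $g$ gives
$$\delta(x,y)=\iota(d(a,b)).\tag{4}$$

**Lemma 8.** *Let $y_1,y_2,y_3\in Y$, not necessarily distinct, be pairwise linked in $\Omega_1$. Then there are $a_1,a_2,a_3\in M$ with $\delta(y_i,y_{i'})=\iota(d(a_i,a_{i'}))$ for all $i<i'$.*

*Proof.* For $i<i'$, let $S_{ii'}:=R_{c(y_i)c(y_{i'})}-\delta(y_i,y_{i'})$. This is a function of $\sigma$ alone. By the definition of $\delta$, it lies in $I_{y_i}^0+I_{y_{i'}}^0$ at the root.

If the three functions $S_{ii'}$ have a common zero $\sigma$, take $a_i:=\sigma^{-1}(c(y_i))$. Otherwise, by inverting a non-zero one at each $\sigma$, we find functions $Q_{ii'}$ of $\sigma$ with $\sum Q_{ii'}S_{ii'}=1$. Functions of $\sigma$ have degree $0$, so $1\in I_{y_1}^0+I_{y_2}^0+I_{y_3}^0$. This contradicts Lemma 6 with $A_i=\{y_i\}$. ∎

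### 3.4 Putting it together

By Lemma 4, it remains to verify (1). Suppose that some path from $[1,a]$ to $[1,b]$ has length less than $d(a,b)$. We may assume that its points $x_0,\dots,x_m$ are distinct. Its endpoints have different labels, so $m\ge1$. Every edge is at least as long as the smallest non-zero distance of $M$, so $m<\Delta$. We can therefore apply Section 3.3 to $Y=\{x_0,\dots,x_m\}$.

Suppose that $i<i'$ and that $x_i,x_{i'}$ are linked in $\Omega_1$. Lemma 8, applied to $(x_i,x_{i'},x_{i'})$, gives a unique distance $\rho(i,i')$ of $M$ with $\delta(x_i,x_{i'})=\iota(\rho(i,i'))$.

**Claim 9.** *Let $1\le j\le J$ and $2\le t\le3(7/6)^{j-1}$. Let $i_1<\dots<i_t$ be such that cyclically consecutive points of $x_{i_1},\dots,x_{i_t}$ are linked in $\Omega_j$. Then*
$$\rho(i_1,i_t)\le\rho(i_1,i_2)+\dots+\rho(i_{t-1},i_t).$$

*Proof.* The case $t=2$ is trivial. The case $t=3$ follows from (3), Lemma 8 and the triangle inequality in $M$. This covers $j=1$, and we proceed by induction on $j$.

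For $t\ge4$, Lemma 7 gives a chord $x_{i_l}x_{i_{l'}}$ in $\Gamma_{j-1}$, with $l<l'$. By (3) and the size bound in Lemma 7, the induction hypothesis applies to both sequences
$$(i_1,\dots,i_l,i_{l'},\dots,i_t)\qquad\text{and}\qquad(i_l,\dots,i_{l'}).$$
Substituting the second inequality into the first proves the claim. ∎

Cyclically consecutive points of $x_0,\dots,x_m$ are joined by edges of $X$, so they are linked in $\Omega_J$. By (4), $\rho(0,m)=d(a,b)$, and $\rho(i,i+1)$ is the length of the corresponding edge of the path. Since $m+1\le k\le(7/6)^{J-1}$, Claim 9 shows that the path has length at least $d(a,b)$. This contradiction proves (1), and with it Theorem 2. ∎

## 4 Bounds for General Metrics

We now prove Theorem 1.

### 4.1 Upper bound

Let $(M,d)$ be any $n$-point metric space and put $m:=\binom n2$. Let $\mathcal C\subseteq\mathbb R^m$ be the cone of pseudometrics $\rho$ on $M$ that satisfy
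$$d(a,b)=d(a',b')\ \Longrightarrow\ \rho(a,b)=\rho(a',b').$$
This is a pointed polyhedral cone containing $d$. Each of its defining constraints has at most three non-zero coefficients, all equal to $\pm1$.

An extreme ray of $\mathcal C$ is determined by $m-1$ linearly independent tight constraints. By Cramer's rule and Hadamard's inequality, it is spanned by an integer vector with entries at most $3^{(m-1)/2}\le2^{n^2}$. By Carathéodory's theorem, we can write
$$d=\sum_i\lambda_i\rho_i$$
with at most $m$ such vectors $\rho_i$ and with all $\lambda_i>0$.

Let $M_i$ be the metric space obtained from $(M,\rho_i)$ by identifying points at distance $0$. It has at most $n$ points and aspect ratio at most $2^{n^2}$. By Theorem 2, it has a weakly ultrahomogeneous extension $(\hat M_i,\hat\rho_i)$ of size $2^{2^{O(n^8)}}$.

Give $\hat M:=\prod_i\hat M_i$ the metric $\sum_i\lambda_i\hat\rho_i$. The diagonal map embeds $M$ isometrically into $\hat M$. By the definition of $\mathcal C$, a partial isometry $p$ of $M$ preserves each $\rho_i$. It therefore induces a partial isometry of $M_i$, which extends to an automorphism of $\hat M_i$. The product of these automorphisms extends $p$. There are at most $n^2$ factors, so $|\hat M|\le2^{2^{O(n^8)}}$.

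### 4.2 Lower bound

An extension that works for a space also works for its subspaces, so $B$ is non-decreasing. It thus suffices to treat $n=3m+1$.

**The space.** We define spaces $M_0\subset\dots\subset M_m$ together with a function $\eta$ on their points. Let $M_0=\{b_0\}$ and $\eta(b_0)=1$. The space $M_i$ has three additional points $a_i,b_i,b_i'$, with
$$\eta(a_i)=0,\qquad\eta(b_i)=\eta(b_i')=2^i.$$
Their distances to each other and to the points $v\in M_{i-1}$ are
$$d(a_i,b_i)=d(a_i,b_i')=2^i,\qquad d(b_i,b_i')=2^{i+1},$$
$$d(a_i,v)=d(b_i,v)=2^i-\eta(v),\qquad d(b_i',v)=2^i+\eta(v).$$

We check by induction that $M_i$ is a metric space of diameter at most $2^{i+1}$, on which $\eta$ is $1$-Lipschitz with values in $[0,2^i]$.

- Consider a triangle with one new point and old points $v,v'$. Its two new sides differ by $|\eta(v)-\eta(v')|\le d(v,v')$, and their sum is at least $2^i\ge d(v,v')$.
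- Consider a triangle with two new points and an old point $v$, and let $h=\eta(v)\le2^{i-1}$. Its sides are $(2^i,2^i-h,2^i-h)$, $(2^i,2^i-h,2^i+h)$ or $(2^{i+1},2^i-h,2^i+h)$. All three satisfy the triangle inequality.
- The three new points form a triangle with sides $(2^i,2^i,2^{i+1})$.

The bounds on the diameter and on $\eta$ follow from the formulas and from $0\le\eta(v)\le2^{i-1}$ for old points $v$.

**The counter.** Let $\hat M$ be a finite weakly ultrahomogeneous extension of $M_m$. Let $A_i$, $C_i$ and $C_i'$ be the closed balls in $\hat M$ of radius $2^i-1$ around $a_i$, $b_i$ and $b_i'$. They have three properties:

1. $C_i$ and $C_i'$ are disjoint, since $d(b_i,b_i')=2^{i+1}$.
2. $C_i\cup C_i'\subseteq A_j$ for $j>i$, since $d(a_j,b_i)=d(a_j,b_i')=2^j-2^i$.
3. $b_0\in A_i$ for all $i$, since $d(a_i,b_0)=2^i-1$.

For $S\subseteq\{1,\dots,m\}$, let $A_S:=\bigcap_{i\in S}A_i$, with $A_\emptyset:=\hat M$.

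Fix $i$ and $S\subseteq\{1,\dots,i-1\}$. Each of $a_i,b_i,b_i'$ is at distance $2^i$ from each of $a_1,\dots,a_{i-1}$. Hence $\hat M$ has automorphisms that fix $a_1,\dots,a_{i-1}$ and send $a_i$ to $b_i$ and to $b_i'$, respectively. They map $A_{S\cup\{i\}}$ onto $A_S\cap C_i$ and onto $A_S\cap C_i'$. By properties 1 and 2,
$$\big|A_{S\cup\{i+1,\dots,m\}}\big|\ \ge\ 2\,\big|A_{S\cup\{i\}}\big|.$$

Identify a subset of $\{1,\dots,m\}$ with the sum of $2^{m-i}$ over its elements $i$. Passing from $S\cup\{i+1,\dots,m\}$ to $S\cup\{i\}$ adds $1$ to this number, and every increment has this form. There are $2^m-1$ increments from the empty set to the full set, and $A_{\{1,\dots,m\}}$ is non-empty by property 3. Therefore
$$|\hat M|\ge2^{2^m-1},$$
which completes the proof of Theorem 1. ∎
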